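\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\bigno}{\bigskip\noindent}
\newcommand{\medno}{\medskip\noindent}

\begin{document}

\title[A short proof of the Chang-Weinberger-Yu vanishing theorem]
{Positive scalar curvature and a short proof of the
Chang-Weinberger-Yu vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that uniformly positive scalar curvature forces
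the Chang-Weinberger-Yu index of a noncompact spin manifold to vanish.
The corresponding theorem for manifolds with boundary follows. The
proof treats maximal real $C^*$-algebras in all dimensions, and its
only analytic input is the classical theory of the Dirac operator on a
Hilbert space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
The scalar curvature $\kappa$ of a complete Riemannian manifold is
called uniformly positive when its infimum is positive. On a spin
manifold, the Lichnerowicz formula $D^2=\nabla^*\nabla+\kappa/4$ then
makes the Dirac operator invertible, both on the manifold and on each
of its covers. This is the source of the index obstructions of
Lichnerowicz, Hitchin, Gromov-Lawson, Rosenberg and Roe.

\bigno
Chang, Weinberger and Yu \cite{CWY} attach a real $C^*$-algebra $A(Y)$
to a noncompact space $Y$ with an admissible exhaustion. It records the
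fundamental groups of $Y$ and of the complements of the exhausting
sets, and it receives an index map
\[
\sigma\colon KO^{lf}_*(Y)\to KO_*(A(Y)).
\]
Their main theorem \cite[Theorem 3.3]{CWY} asserts that
$\sigma(f_*[D_M])=0$ if $M$ is a spin manifold of uniformly positive
scalar curvature and $f\colon M\to Y$ is a suitable proper map. It is
the obstruction behind their example of a manifold that has a
positively curved exhaustion but no complete metric of uniformly
positive scalar curvature. Its counterpart for compact manifolds with
boundary \cite[Theorem 2.18]{CWY} asserts the vanishing of a relative
higher index.

\bigno
The homomorphisms between these fundamental groups need not be
injective, so the theory is built on maximal completions. The
invertibility of $D$ on a cover, however, controls only the reduced
norm. Schick and Seyedhosseini \cite{SS} point out that this leaves a
gap in the original argument, and they prove the theorem for manifolds
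with boundary in a different completion. Seyedhosseini \cite{Sey} gives
another proof for that completion. Guo, Xie and Yu \cite{GXY1} address
the gap by showing that $D$ is a regular self-adjoint operator on a
maximal Roe algebra, assuming bounded Riemannian geometry and a
condition on the group action. A further approach to manifolds with
boundary combines the higher Atiyah-Patodi-Singer theory used by
Deeley-Goffeng \cite{DG} with the $KK$-theoretic comparison of indices
by Kubota \cite{Kub}.

\bigno
In this paper we prove both theorems, for the maximal completion, by an
algebraic observation. When applied to an operator of finite
propagation and cocompact support, the Lichnerowicz formula becomes an
identity between sums of hermitian squares over the {\it uncompleted}
group ring. So does the unitarity of the wave operator. Such identities
persist in every representation of the group, and these two give the
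required estimate of the maximal norm in a few lines. We therefore need
no unbounded operators on Hilbert modules, no maximal Roe or
localization algebras, no boundary value problems and no bounded
geometry.

\bigno
The other ingredients have earlier sources. The formula for the index,
and the plan of rescaling $D$ until this formula is nearly trivial, are
from \cite{CWY}. The devices of completing an end and of moving the
cut-off appear in Weinberger-Xie-Yu \cite[Section 2]{WXY}, whose sketch
of a vanishing theorem for the relative index is the closest to our
argument in outline. Localizing the Lichnerowicz estimate by finite
propagation follows Roe \cite{Roe} and Hanke-Pape-Schick \cite{HPS}.
The naturality of the wave operator under maps of coverings is studied,
on maximal Roe algebras, by Guo-Xie-Yu \cite{GXY2}. Certifying a
spectral gap in all representations by a sum of squares is familiar
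from the work of Ozawa \cite{Oz} on property (T).

\bigno
Section 2 contains the norm estimate. In Section 3 we recall $A(Y)$ and
$\sigma$ and check two formal properties of the index. In Section 4 we
prove the vanishing theorem for noncompact manifolds, with $f$ an
arbitrary proper continuous map, and deduce the theorem for manifolds
with boundary. We do not revisit the construction of the examples in
\cite{CWY}.

\section{The Lichnerowicz formula and the maximal norm}

\noindent
In this section we prove the one estimate in which curvature plays a
role. Hilbert spaces and $C^*$-algebras are real, and we complexify
when writing $\exp(itD)$.

\medno
Let $\Gamma$ be a discrete group and let $H$, $H'$ be Hilbert spaces.
By a {\it finite sum} we mean an element
$T=\sum T_\gamma\otimes\gamma$ of the algebraic tensor product
$B(H,H')\otimes\R[\Gamma]$. Its maximal norm is
\[
\mx{T}=\sup_\pi\Big\|\sum T_\gamma\otimes\pi(\gamma)\Big\|,
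\]
where $\pi$ runs over the orthogonal, or equivalently the unitary,
representations of $\Gamma$. If $\cK$ denotes the compact operators,
the completion of $\cK\otimes\R[\Gamma]$ in this norm is
$\cK\otimes C^*_{\max}(\Gamma)$. The left regular representation is
faithful on finite sums, and we use it to regard them as operators on
$H\otimes\ell^2(\Gamma)$. In particular, an algebraic identity between
finite sums that holds in the regular representation holds in every
representation.

\medno
Let $N$ be a complete Riemannian spin manifold, not necessarily
connected. Let $D$ be its Clifford-linear Dirac operator, acting on the
space $L^2(N)$ of spinors. A {\it normalizing function} is an odd
continuous function with limits $\pm1$ at $\pm\infty$. We use the
following classical facts; see Higson-Roe \cite[Chapter 10]{HR} and
Lawson-Michelsohn \cite[Sections II.7 and II.8]{LM}.

\begin{enumerate}
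\item[(D1)] The operator $D$ is essentially self-adjoint. For a smooth
compactly supported spinor $\xi$, the family $\xi_t=\exp(itD)\xi$ is
the unique smooth compactly supported solution of
$\partial_t\xi_t=iD\xi_t$ with $\xi_0=\xi$, and $\xi_t$ is supported
within distance $|t|$ of the support of $\xi$. If $q$ is a bounded
continuous function and the distribution $\widehat q$ is supported in
$[-r,r]$, then
\[
q(D)\xi=\frac1{2\pi}\int\widehat q(t)\exp(itD)\xi\,dt,
\]
so $q(D)$ has propagation at most $r$. If $q$ is a Schwartz function,
the range of $q(D)$ consists of smooth spinors.

\item[(D2)] If $q$ is a normalizing function and $\eta\in C_c(N)$, then
$[q(D),\eta]$ and $(1-q(D)^2)\eta$ are compact. Modulo compact
operators, $\eta q(D)\eta$ is independent of $q$ and depends only on
the restriction of $D$ to a neighborhood of the support of $\eta$.

\item[(D3)] We have $D^2=\nabla^*\nabla+\kappa/4$.
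\end{enumerate}

\noindent
Fix an odd function $h$ whose derivative is a nonnegative Schwartz
function with integral $2$ and with Fourier transform supported in
$[-\frac12,\frac12]$. Then $h$ is a normalizing function with
$|h|\le1$, and $\widehat h$ is supported in $[-\frac12,\frac12]$.
Moreover
\[
\psi=1-h^2
\]
is a Schwartz function with $\widehat\psi$ supported in $[-1,1]$.

\medno
Let $\wt N\to N$ be a principal $\Gamma$-covering, with Dirac operator
$\wt D$. Choose a Borel section that carries compact sets to relatively
compact sets. It identifies $L^2(\wt N)$ with
$L^2(N)\otimes\ell^2(\Gamma)$, the deck group acting on the right. For
a relatively compact Borel set $K\subseteq N$, let $\chi_K$ be the
characteristic function of its preimage. If $T$ is a bounded invariant
operator of propagation at most $r$, then $T\chi_K$ is a finite sum.
Indeed, the $r$-neighborhood of the section over $K$ is relatively
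compact, so it meets only finitely many translates of the section. This
finite subset of $\Gamma$ depends only on $K$ and $r$.

\begin{lem}\label{key}
There is a constant $C$, depending only on $h$, with the following
property. If $R>0$ and $\kappa\ge4$ on the closed $R$-neighborhood of
$K$, then
\[
\mx{\psi(R\wt D)\chi_K}\le C/R.
\]
\end{lem}

\begin{proof}
Let $T=\psi(R\wt D)\chi_K$ and $\psi_1(x)=x\psi(x)$, so that
$\wt DT=R^{-1}\psi_1(R\wt D)\chi_K$ is bounded. Let $\rho$ equal
$(\kappa/4-1)^{1/2}$ over the closed $R$-neighborhood of $K$ and zero
elsewhere. If $\xi$ is a compactly supported $L^2$-spinor, then $T\xi$
is smooth, compactly supported, and lies over this neighborhood.
Applying (D3) to $T\xi$, we find that $\nabla T$ is bounded and that
\[
(\wt DT)^*(\wt DT)=T^*T+(\nabla T)^*(\nabla T)+(\rho T)^*(\rho T).
\]
The operators $T$, $\wt DT$, $\nabla T$ and $\rho T$ are finite sums.
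The identity therefore holds in every representation of $\Gamma$, and
so $\mx{T}\le\mx{\wt DT}$.

\medno
In the same way, the finite sum $X_t=\exp(itR\wt D)\chi_K$ satisfies
$X_t^*X_t=\chi_K$, so $\mx{X_t}\le1$. By (D1),
\[
\wt DT=\frac1{2\pi R}\int_{-1}^1\widehat{\psi_1}(t)\,X_t\,dt.
\]
A single finite subset of $\Gamma$ carries all of these sums, and the
formula holds weakly for each coefficient. Hence it holds weakly in
every representation, and we may take
$C=\frac1{2\pi}\|\widehat{\psi_1}\|_{L^1}$.
\end{proof}

\section{The index theory of an admissible exhaustion}

\noindent
In this section we recall the index of \cite[Section 3]{CWY}. Its
formula is written there for the lifts of an operator of small
propagation. We will see that it makes sense for any sequence of
operators that are compatible near infinity.

\medno
Let $Y$ be a noncompact, complete, locally compact metric space whose
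balls of radius $r$ are simply connected for arbitrarily small $r$. An
{\it admissible exhaustion} consists of connected compact sets
$Y_1\subseteq Y_2\subseteq\cdots$ with union $Y$, such that the sets
$Y_{k,j}=Y_j-\mathring Y_k$ are connected for $j>k$ and
$d(\partial Y_k,\partial Y_j)\to\infty$ as $j-k\to\infty$. The
interiors $\mathring Y_k$ then cover $Y$. Set $Y_0=\emptyset$ and
\[
U_k=Y-Y_k,\qquad E_k=Y-\mathring Y_k,\qquad
\Gamma_k=\pi_1(E_k),\qquad A_k=\cK\otimes C^*_{\max}(\Gamma_k).
\]
As in \cite{CWY}, the spaces involved are understood to have universal
covers. The inclusions induce homomorphisms
$\Gamma_{k+1}\to\Gamma_k$ and equivariant maps
$\wt E_{k+1}\to\wt E_k$. We write $\phi$ for these homomorphisms, for
their composites, and for all maps of algebras that they induce. Let
$S^m$ denote the tensor product with $C_0(\R^m)$.

\begin{defn}
For $k\ge1$, the stabilized relative group $C^*$-algebra of
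$\Gamma_k\to\Gamma_0$ is the suspended mapping cone
\[
\cD_k=S^7\{(z,c)\in A_k\oplus C_0([0,1),A_0)\colon c(0)=\phi(z)\}.
\]
The algebra of the exhaustion is
\[
A(Y)=\Big\{a\in C\Big([0,1],\prod_{k\ge1}\cD_k\Big)\colon
a_k(1)=\phi(a_{k+1}(0))\text{ for all }k\Big\}.
\]
\end{defn}

\noindent
In \cite{CWY} the algebra $\cD_k$ is presented as
$\varinjlim_jC^*_{\max}(\pi_1(Y_j),\pi_1(Y_{k,j}))\otimes\cK$. The two
descriptions agree because maximal group $C^*$-algebras and mapping
cones commute with direct limits.

\medno
For $n\ge0$, a class in $KO_n^{lf}(Y)$ is represented by a {\it cycle}
$(H,F)$. Here $H=H^-\oplus H^+$ is a separable graded Hilbert space
with a nondegenerate even representation of $C_0(Y)$. It carries
anticommuting odd self-adjoint involutions
$\varepsilon_1,\dots,\varepsilon_n$ that commute with $C_0(Y)$. The
operator $F$ is an odd self-adjoint contraction that anticommutes with
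the $\varepsilon_i$, and $[F,\eta]$ and $(1-F^2)\eta$ are compact for
$\eta\in C_0(Y)$. We identify the compact operators on $H$ with a
corner of $\cK$, and we write $\chi_j$ for the projection in $H$ given
by the characteristic function of $Y_j$.

\begin{defn}
An operator $T$ on $H\otimes\ell^2(\Gamma_k)$ is {\it proper} if for
each $j$ there is $l$ such that $T\chi_j$ and $T^*\chi_j$ lie in
$B(\chi_lH)\otimes\R[\Gamma_k]$, and if
$\mx{T}=\sup_j\mx{T\chi_j}$ is finite. It is {\it locally compact} if,
in addition, these finite sums have compact coefficients. For proper
$T$ and $T'$, we write $T\sim T'$ if $T-T'=\chi_j(T-T')\chi_j$ for some
$j$.
\end{defn}

\noindent
The proper operators form a $*$-algebra of multipliers of $A_k$, to
which $\phi$ extends contractively, and $\sim$ respects sums and
products. More precisely, if $T_i\sim T_i'$ for $1\le i\le r$, then
there is $l$ such that
\begin{equation}\label{local}
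B_0T_1B_1\cdots T_rB_r(1-\chi_l)=B_0T_1'B_1\cdots T_r'B_r(1-\chi_l)
\end{equation}
for all operators $B_i$ that commute with every $\chi_j$. To see this,
exchange one factor at a time, and use the fact that for proper $T$ and
any $j$ we have $\chi_jT=\chi_jT\chi_{j'}$ for some $j'$.

\begin{defn}
A {\it tower} on $H$ is a sequence $(F_k)_{k\ge0}$ of odd self-adjoint
proper operators on the spaces $H\otimes\ell^2(\Gamma_k)$,
anticommuting with the $\varepsilon_i$, such that
\begin{enumerate}
\item $\sup_k\mx{F_k}<\infty$;
\item $\phi(F_{k+1})\sim F_k$ for all $k$;
\item there are locally compact operators $\Delta_k\sim1-F_k^2$, with
$\Delta_0=1-F_0^2$.
\end{enumerate}
We call such operators $\Delta_k$ {\it defects} of the tower.
\end{defn}

\noindent
The index of a tower is obtained by applying a standard formula twice.
Let $e=\mathrm{diag}(1,0)$ and
\[
W(\alpha,\beta)=
\begin{pmatrix}
2\alpha-\alpha\beta\alpha&\alpha\beta-1\\ 1-\beta\alpha&\beta
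\end{pmatrix},\qquad
W(\alpha,\beta)^{-1}=
\begin{pmatrix}
\beta&1-\beta\alpha\\ \alpha\beta-1&2\alpha-\alpha\beta\alpha
\end{pmatrix}.
\]
The idempotent $Q(\alpha,\beta)=W(\alpha,\beta)eW(\alpha,\beta)^{-1}$
satisfies
\begin{equation}\label{Q}
Q(\alpha,\beta)-e=
\begin{pmatrix}
\alpha\beta-1&2\alpha-\alpha\beta\alpha\\ \beta&1-\beta\alpha
\end{pmatrix}
\begin{pmatrix}1-\alpha\beta&0\\0&1-\beta\alpha\end{pmatrix}.
\end{equation}

\medno
We first suspend to degree zero. For $x$ in the open unit ball of
$\R^n$, which we identify with $\R^n$, put
\[
F_k(x)=(1-|x|^2)^{1/2}F_k+\sum x_i\varepsilon_i,
\quad\text{so that}\quad 1-F_k(x)^2=(1-|x|^2)(1-F_k^2).
\]
Let $F_k(x)^\pm$ be the part of this operator that maps $H^\pm$ to
$H^\mp$. Let $P_k=Q(F_k(x)^+,F_k(x)^-)$, and let $p$ be the projection
onto $H^-$. Fix an invertible matrix $v$ over $C_0(\R^7)^+$ that equals
$1$ at infinity and represents the Bott generator. For an idempotent
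$P$, the operator $\tau(P)=1+(v-1)\otimes P$ has inverse
$1+(v^{-1}-1)\otimes P$. Put $u_k=\tau(P_k)\tau(p)^{-1}$. By \eqref{Q},
\begin{equation}\label{u}
u_k^{\pm1}=1+w^\pm(F_k)(1-F_k^2),
\end{equation}
where $w^\pm(F_k)$ are universal polynomials in $F_k$, $p$ and the
$\varepsilon_i$, whose coefficients are matrices over $C_0(\R^{n+7})$.

\medno
A {\it cut beyond $m$} is a convex combination $\theta$ of maps
$T\mapsto1+\chi_j(T-1)\chi_j$ with $j\ge m$. Given a cut $\theta$ and
$s\in[0,1]$, put $W_s=W(1-s,1-s)$ and define the idempotents
\begin{align*}
z_k^\theta&=Q\big(\theta(u_k),\theta(u_k^{-1})\big),\\
c^\theta(s)&=W_s^{-1}\,
Q\big((1-s)\theta(u_0),(1-s)\theta(u_0^{-1})\big)\,W_s.
\end{align*}
Note that $c^\theta(0)=z_0^\theta$ and $c^\theta(1)=e$.

\begin{lem}\label{cut}
Let $(F_k)$ be a tower with defects $\Delta_k$. For each $k\ge1$ there
is $m_k$ such that the following hold for every cut $\theta$ beyond
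$m_k$.
\begin{enumerate}
\item We have $\phi(z_k^\theta)=z_i^\theta$ for $0\le i<k$.
\item The difference $(z_k^\theta,c^\theta)-e$ is a matrix over
$S^n\cD_k$.
\item If $\mx{F_i}\le2$ and $\mx{\Delta_i}\le\delta\le1$ for $i=0,k$,
then this matrix has norm at most $C'\delta$, where $C'$ depends only
on $n$ and $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha=\theta(u_k)$ and $\beta=\theta(u_k^{-1})$. Given $l$,
choose $m\ge l'\ge l$ so that $u_k^{\pm1}$ carry the range of $\chi_l$
into that of $\chi_{l'}$, and the latter into that of $\chi_m$. If
$\theta$ is beyond $m$, then $\alpha$ and $\beta$ agree with $u_k$ and
$u_k^{-1}$ on the range of $\chi_{l'}$. Hence
$(1-\alpha\beta)\chi_l=(1-\beta\alpha)\chi_l=0$, and \eqref{Q} gives
\begin{equation}\label{far}
z_k^\theta-e=(z_k^\theta-e)(1-\chi_l).
\end{equation}
After enlarging $m$, the same holds with any $i<k$ in place of $k$.

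\medno
Since $Q(1,1)=e$, the difference $z_k^\theta-e$ is a polynomial without
constant term in $\alpha-1$ and $\beta-1$. By \eqref{u}, it is a linear
combination of products in which boundedly many factors $F_k$ and
$1-F_k^2$ alternate with operators that commute with every $\chi_j$.
Thus \eqref{local} applies to the right side of \eqref{far}, for an $l$
that does not depend on $\theta$. Using it with $\phi(F_k)\sim F_i$, we
obtain (1). Using it with $1-F_k^2\sim\Delta_k$, we may replace
$\alpha-1$ and $\beta-1$ there by convex combinations of the operators
\[
\chi_j\,w^\pm(F_k)\,\Delta_k\,\chi_j.
\]
These are matrices over $S^{n+7}A_k$, and under the hypothesis of (3)
their norms are at most a constant times $\delta$. The same is then
true of $z_k^\theta-e$.

\medno
Finally, $c^\theta(s)-e$ is a polynomial without constant term in the
$\theta(u_0^{\pm1})-1$. These already have the above form, with $k=0$,
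because $\Delta_0=1-F_0^2$. Since $\phi(z_k^\theta)=c^\theta(0)$ by
(1), statements (2) and (3) follow.
\end{proof}

\noindent
Choose an increasing sequence $j_k\ge m_k$. For $\lambda\in[0,1]$, let
$\theta=\theta_k(\lambda)$ be the cut with weight $1-\lambda$ at $j_k$
and weight $\lambda$ at $j_{k+1}$, and put
$a_k(\lambda)=(z_k^\theta,c^\theta)$. These elements are given by fixed
polynomials in uniformly bounded operators, so they are bounded and
continuous in all parameters, uniformly in $k$. By Lemma \ref{cut},
$a=(a_k)$ is an idempotent matrix over $(S^nA(Y))^+$. The {\it index of
the tower} is
\[
[a]-[e]\in KO_0(S^nA(Y))=KO_n(A(Y)).
\]
Linear interpolation between cuts shows that it does not depend on the
$j_k$.

\begin{prop}\label{formal}
\leavevmode
\begin{enumerate}
\item Let $(F_k)$ and $(G_k)$ be towers on $H$. Suppose that there are
locally compact operators $L_k\sim F_k-G_k$, with $L_0=F_0-G_0$. Then
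the two towers have the same index.
\item There is $\delta\in(0,1]$, depending only on $n$ and $v$, such
that a tower with $\mx{F_k}\le2$ and $\mx{\Delta_k}\le\delta$ for all
$k$ has index zero.
\end{enumerate}
\end{prop}

\begin{proof}
For $t\in[0,1]$, the operators $F_k^t=(1-t)F_k+tG_k$ form a tower,
because
\[
1-(F_k^t)^2=(1-t)(1-F_k^2)+t(1-G_k^2)+t(1-t)(F_k-G_k)^2.
\]
These operators and their defects are polynomials in $t$ with proper
coefficients, so one choice of $m_k$ serves for all $t$. We obtain a
norm-continuous path of idempotents, which proves (1).

\medno
For (2), take $\delta<1/C'$. Then $\|a-e\|<1$ by Lemma \ref{cut}, so
the element $ae+(1-a)(1-e)=1+(a-e)(2e-1)$ is invertible. It conjugates
$e$ to $a$.
\end{proof}

\noindent
It remains to lift a cycle $(H,F)$ to a tower. For each $k$, choose a
Borel section of $\wt E_k$ over $Y_{k+1}-Y_k$ with relatively compact
image, and push it forward to $\wt E_i$ for $i<k$. This gives
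compatible sections of the coverings $\wt E_k$ over the sets $U_k$.
They identify the lift of $(1-\chi_k)H$ to $\wt E_k$ with
$(1-\chi_k)H\otimes\ell^2(\Gamma_k)$.

\medno
Take a locally finite cover of $Y$ by relatively compact, simply
connected open sets $V_\nu$, as small as we like. Take
$\eta_\nu\in C_c(V_\nu)$ with $\sum\eta_\nu^2=1$. If
$V_\nu\subseteq U_k$, then $\wt E_k$ is trivial over $V_\nu$, and we
let $(\eta_\nu F\eta_\nu)_k$ act as $\eta_\nu F\eta_\nu$ on each sheet.
Put
\begin{equation}\label{lift}
F_k=\sum_{V_\nu\subseteq U_k}(\eta_\nu F\eta_\nu)_k.
\end{equation}
Each term has the form $\eta_\nu J^*(F\otimes1)J\eta_\nu$, where the
finite sum $J$ is the partial isometry that compares the Borel section
with a continuous one over the support of $\eta_\nu$. Hence $F_k$ is
proper and $\mx{F_k}\le1$. The operators $\phi(F_{k+1})$ and $F_k$
differ only in the finitely many terms for which $V_\nu$ meets
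$Y_{k+1}$. Modulo compact operators, $F_k$ commutes with compactly
supported functions, and it agrees locally with $F$ wherever no term of
the sum has been omitted. So $(1-\chi_l)(1-F_k^2)$ is locally compact
for large $l$, and for $l=0$ if $k=0$. Thus \eqref{lift} is a tower.

\begin{defn}
The class $\sigma[H,F]\in KO_n(A(Y))$ is the index of the tower
\eqref{lift}.
\end{defn}

\noindent
By Proposition \ref{formal}, this class is independent of the partition
of unity and vanishes on degenerate cycles. It is additive, and an
operator homotopy of $F$ gives a homotopy of $a$. So $\sigma$ is
defined on $KO_n^{lf}(Y)$.

\begin{rem}
This is the map of \cite[Section 3]{CWY}, where the formulas are
written out for $n=0$ and the other degrees are obtained by suspension.
We have made explicit the normalizations by $\tau(p)^{-1}$ and $W_s$,
which are needed for $a-e$ to be a matrix over $A(Y)$. They do not
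involve $F$, and they amount to subtracting the value of the formula at
$P_k=p$. In \cite{CWY} the propagation is also allowed to shrink from
one coordinate $a_k$ to the next. This does not affect the class, since
the linear homotopy of Proposition \ref{formal}(1) can be run in all
coordinates at once.
\end{rem}

\section{Positive scalar curvature and the vanishing of the index}

\noindent
In this section we prove the two vanishing theorems. Recall that the
Dirac class $[D_M]\in KO_n^{lf}(M)$ of a spin $n$-manifold is
represented by $(L^2(M),h(D))$, where $\varepsilon_i$ is the grading
operator times right multiplication by the $i$th Clifford generator.
Any complete metric gives the same class
\cite[Chapter 11 and Appendix B]{HR}.

\begin{thm}\label{main}
Let $Y$ be a space with an admissible exhaustion, let $M$ be a spin
$n$-manifold, and let $f\colon M\to Y$ be proper and continuous. If $M$
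carries a complete metric of uniformly positive scalar curvature, then
\[
\sigma(f_*[D_M])=0\quad\text{in }KO_n(A(Y)).
\]
\end{thm}

\begin{proof}
Scale the given metric $g$ so that $\kappa\ge4$. The class $f_*[D_M]$
is represented by $H=L^2(M)$ and $F=h(D)$, with $C_0(Y)$ acting through
$f$. Let $(F_k)$ be the tower \eqref{lift}. Fix $R$ with
$C/R\le\delta$, where $C$ and $\delta$ come from Lemma \ref{key} and
Proposition \ref{formal}.

\medno
Let $N_k=f^{-1}(U_k)$, and let $\wt N_k\to N_k$ be the pullback of
$\wt E_k$, with the pulled-back section. The complement of $N_k$ is
compact. Multiplying $g$ by a function that grows fast enough toward
this complement, we obtain a complete metric $g_k$ on $N_k$ that equals
$g$ outside a compact set $K_k\supseteq M-N_k$. Let $\wt D_k$ be the
Dirac operator of $(\wt N_k,g_k)$. Since $g$ is complete, there is
$l_k\ge k$ such that $f^{-1}(Y_{l_k})$ contains the $2R$-neighborhood
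of $K_k$. For $k=0$ we take $g_0=g$, $K_0=\emptyset$ and $l_0=0$. Put
\[
\omega_k=1-\chi_{l_k},\qquad
G_k=\omega_k\,h(R\wt D_k)\,\omega_k,\qquad
\Delta_k=\omega_k\,\psi(R\wt D_k)\,\omega_k.
\]
Since $g_k=g$ within distance $R$ of the support of $\omega_k$, these
are operators on $H\otimes\ell^2(\Gamma_k)$, and their propagation with
respect to $g$ is at most $R$.

\begin{claim}
The sequence $(G_k)$ is a tower with defects $\Delta_k$, and we have
$\mx{G_k}\le2$ and $\mx{\Delta_k}\le\delta$.
\end{claim}

\begin{proof}
We have $\omega_k\chi_j=\chi_K$ for the set $K=f^{-1}(Y_j-Y_{l_k})$.
This set is relatively compact in $N_k$, and $g_k$ has scalar curvature
at least $4$ on its closed $R$-neighborhood. So $G_k\chi_j$ and
$\Delta_k\chi_j$ are finite sums, and Lemma \ref{key} gives
$\mx{\Delta_k}\le\delta$. The identity
\[
\big(h(R\wt D_k)\chi_K\big)^*\big(h(R\wt D_k)\chi_K\big)
=\chi_K-\chi_K\,\psi(R\wt D_k)\,\chi_K
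\]
then gives $\mx{G_k}^2\le1+\delta$. By finite propagation, $G_k$ and
$\Delta_k$ are proper and $\Delta_k\sim1-G_k^2$, with equality for
$k=0$. By (D2), $\Delta_k$ is locally compact.

\medno
It remains to compare consecutive levels. Let $\Phi$ sum a compactly
supported spinor over the fibers of $\wt N_{k+1}\to\wt N_k$. Because
the sections are compatible, $\Phi(\xi\otimes\gamma)=\xi\otimes\phi(\gamma)$,
and so $\Phi G_{k+1}=\phi(G_{k+1})\Phi$. Where $g_{k+1}=g_k=g$, the map
$\Phi$ commutes with the Dirac operators, and hence preserves solutions
of the wave equation. If $j$ is large and $\xi$ is smooth and compactly
supported over $U_j$, the uniqueness in (D1) therefore gives
\[
\Phi\exp(it\wt D_{k+1})\xi=\exp(it\wt D_k)\Phi\xi
\qquad\text{for }|t|\le R.
\]
By the Fourier formula in (D1), we get
$\phi(G_{k+1})\Phi\xi=\Phi G_{k+1}\xi=G_k\Phi\xi$. The
$\Gamma_k$-translates of these spinors $\Phi\xi$ span a dense subspace
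of the range of $1-\chi_j$. The self-adjoint invariant operator
$\phi(G_{k+1})-G_k$ thus vanishes on this range, so
$\phi(G_{k+1})\sim G_k$.
\end{proof}

\noindent
By Proposition \ref{formal}(2), the tower $(G_k)$ has index zero. To
compare it with $(F_k)$, let $\wt\eta$ run over the lifts of the
functions $\eta_\nu\circ f$, for $V_\nu\subseteq U_k$, to the
individual sheets of $\wt N_k$. Let $\zeta\in C_c(\wt N_k)$ be
supported over $U_l$, where $l$ is large, or $l=0$ if $k=0$. Then
$\zeta=\sum\wt\eta^{\,2}\zeta$, and the finitely many $\wt\eta$ that
contribute lie on sheets where $g_k=g$ and $\omega_k=1$. Each such
sheet is identified with an open subset of $M$. By (D2), modulo compact
operators,
\[
G_k\zeta\equiv\sum\wt\eta\,h(R\wt D_k)\,\wt\eta\,\zeta
\equiv\sum\wt\eta\,h(D)\,\wt\eta\,\zeta=F_k\zeta.
\]
Hence $L_k=(1-\chi_l)(F_k-G_k)(1-\chi_l)$ is locally compact. By
Proposition \ref{formal}(1), the index $\sigma(f_*[D_M])$ of $(F_k)$
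equals that of $(G_k)$, which is zero.
\end{proof}

\bigno
Now let $M$ be a compact spin $n$-manifold with boundary, and let
$Z=M\cup(\partial M\times[0,\infty))$. The {\it relative higher index}
of \cite[Section 2]{CWY} is given by the formulas of Section 3 with a
single cut. One represents $[D_Z]$ by an operator of small propagation
and cuts with the characteristic function of $M$. The idempotent $z$
then differs from $e$ only near $\partial M$ and is lifted to the
universal cover of a collar, while $c$ is lifted to the universal cover
of $M$. The index is the class
\[
[(z,c)]-[e]\in KO_n\big(C^*_{\max}(\pi_1(M),\pi_1(\partial M))\big).
\]

\begin{thm}\label{boundary}
Let $M$ be a compact spin manifold with a metric of positive scalar
curvature that is a product near $\partial M$. Then its relative higher
index vanishes.
\end{thm}

\begin{proof}
The metric extends as a product to a complete metric of uniformly
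positive scalar curvature on $Z$. The sets
$Z_k=M\cup(\partial M\times[0,k])$ form an admissible exhaustion, for
which $\cD_1=C^*_{\max}(\pi_1(M),\pi_1(\partial M))\otimes\cK$. By
Theorem \ref{main}, we have $\sigma[D_Z]=0$. The homomorphism
$A(Z)\to\cD_1$ given by $a\mapsto a_1(0)$ sends $\sigma[D_Z]$ to
$[(z_1^\theta,c^\theta)]-[e]$, where $\theta$ is the cut at $Z_{j_1}$.
This class is the relative higher index of $Z_{j_1}$, and shrinking the
collar identifies $Z_{j_1}$ with $M$ as a spin manifold.
\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item If $\pi_1(\partial M)\to\pi_1(M)$ is injective, there is also a
reduced relative index. It is the image of the maximal one, so it
vanishes as well.
\item In \cite[Theorem 3.3]{CWY} the spaces have bounded geometry, the
map $f$ is uniformly continuous and coarse, and the sets $f^{-1}(Y_k)$
form an admissible exhaustion by submanifolds. Theorem \ref{main}
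requires none of these conditions.
\item We used only that the $\wt E_k$ are principal
$\Gamma_k$-coverings joined by equivariant maps. In particular, Theorem
\ref{boundary} holds for the index defined by any homomorphism
$\Lambda\to\Gamma$ of countable groups and any map
$(M,\partial M)\to(B\Gamma,B\Lambda)$, whether or not $\partial M$ is
connected.
\end{enumerate}
\end{rem}

\end{document}
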